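\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ao}{\mathsf{ao}}
\newcommand{\su}{\mathsf{su}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\la}{\mathsf{la}}
\newcommand{\opone}{\mathsf{op1}}
\newcommand{\optwo}{\mathsf{op2}}
\newcommand{\arone}{\mathsf{ar1}}
\newcommand{\artwo}{\mathsf{ar2}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\find}{\mathtt{find}}
\newcommand{\contract}{\mathtt{contract}}
\newcommand{\run}{\mathtt{run}}

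\title{Polynomial-time execution of the lambda calculus's\\
  big-step evaluators, applicative order included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study the cost of running big-step evaluators of the pure lambda
  calculus. We prove that every idempotent eval-apply or eval-readback
  evaluator can be executed, contracting the same redexes in the same order,
  in time polynomial in the size of the input and the number of beta-steps.
  The size of the result does not enter the bound. The class contains all the
  evaluators catalogued by Nogueira and Garc\'ia-P\'erez. One of them is
  applicative order, whose results can be doubly exponential and are therefore
  beyond every machine that only shares subterms. The proof represents terms
  by straight-line programs over de~Bruijn levels, and rebuilds the
  representation of the whole past evaluation whenever a redex is found.

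  For finite-state top-down strategies, among them leftmost-innermost
  reduction, we also compute the $n$th reduct in polynomial time whether or
  not the term converges. We show that this does not extend to all evaluators:
  for one idempotent evaluator it is PSPACE-hard to identify the $n$th redex.
  Finally, we test convertibility in randomised time polynomial in the input
  size, the number of steps, and the logarithm of the size of the normal form.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The background}
A big-step evaluator fixes an order of contraction for the redexes of a term.
Nogueira and Garc\'ia-P\'erez \cite{NG24}, extending Sestoft's survey
\cite{Ses02}, obtain the familiar evaluators and many new ones as instances of
two templates. Their catalogue has $8$ uniform and $33$ hybrid evaluators in
eval-apply style and $22$ evaluators in eval-readback style. They prove
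equivalences between the styles and expressly leave efficiency for later
study.

The obvious measure of an evaluator's efficiency is its number of beta-steps.
But one step can copy a term of any size, so the measure has to be justified by
an implementation with polynomial overhead. Such implementations exist for weak
call-by-value \cite{BG95,DLM08}, head reduction \cite{ADL12}, normal order
\cite{ADL16}, and full-reducing forms of call-by-value \cite{ACS21,BCD21}. A
result can be exponentially larger than the evaluation that produces it, so
these implementations deliver it in compact form, with equal subterms shared.

\subsection{The problem}
We ask whether the number of beta-steps bounds the running time, up to a
polynomial, throughout the strategy space. Accattoli \cite{Acc18} discusses the
general question of which strategies are reasonable in this sense.

The difficult evaluators are those that evaluate the body of a function and
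afterwards copy the function. The best known is applicative order, that is,
leftmost-innermost reduction. The known analyses rest on the \emph{subterm
property}: the machine copies only pieces of the input. Applicative order
copies terms that it has built itself. In $3n$ steps it can deliver a normal
form of height at least $2^n$ with more than $2^{2^n}$ nodes, and in $5n$ steps
one that has $2^n$ distinct variables in a single subterm. No sharing of
subterms makes these results small. We know of no published polynomial bound
for this evaluator.

\subsection{The setting}
We work with arbitrary pure terms, open or closed, convergent or not. Time is
measured on Turing machines and a step bound $n$ is given in unary. We treat
the simulation of evaluators by machines, and not the encoding of machines as
terms. We make no attempt to keep the degrees of the polynomials low.

\subsection{The contributions}
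We list the contributions in order of presentation. The main one is
\ref{C:main}.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item \textbf{A representation of results.} Applicative order evaluates any
  non-linear straight-line tree grammar in polynomially many steps
  (Section~\ref{sec:explosion}). We extend such grammars with binders and call
  them \emph{programs}. The term denoted by a program can be inspected and
  compared without being expanded (Section~\ref{sec:programs}).

\item \textbf{Contraction and search on programs.} We show how to contract a
  redex (Section~\ref{sec:marked}) and locate the next one
  (Section~\ref{sec:search}) so that any sequence of these operations takes
  polynomial time in total.

\item\label{C:main} \textbf{Polynomial-time execution.} Every evaluator in the
  catalogue, and more generally every idempotent one, can be executed in time
  polynomial in the input size and the number of steps
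  (Theorem~\ref{thm:main}). For finite-state top-down strategies the same holds
  for each prefix of the evaluation sequence (Theorem~\ref{thm:walker}). This
  gives applicative order the analogue of Accattoli and Dal~Lago's theorem for
  normal order \cite[Thm.\,15.1]{ADL16}.

\item \textbf{A limit.} There is an idempotent evaluator whose prefixes cannot
  be followed in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$
  (Theorem~\ref{thm:hard}).
\end{enumerate}
In one respect we obtain less than is known for normal order. Our test for
equality of results is randomised and polynomial in the \emph{logarithm} of
their size. It is therefore polynomial for singly exponential results, but for
doubly exponential ones we obtain a polynomial bound only under a conjecture
(Corollary~\ref{cor:conv}). The three theorems above are unconditional.

\section{Technical preliminaries}
\label{sec:prelim}

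\paragraph{Terms and positions.}
Terms are trees, taken up to renaming of bound variables, and $|M|$ is the
number of nodes of $M$. A \emph{position} is a word over $\{0,1,2\}$, where $0$
enters the body of an abstraction, $1$ the operator of an application, and $2$
its operand. We write $u\le w$ when $u$ is a prefix of $w$, and $M|_u$ for the
subterm at $u$. The \emph{kind} of a position is variable, abstraction or
application. The \emph{binder} of a bound occurrence is the position of the
abstraction that binds it.

The \emph{level} $\ell(u)$ is the number of zeros in $u$. In \emph{level
notation} \cite{dB72} an abstraction is written $\lambda.B$, a bound occurrence
is written as the level of its binder, and free variables keep their names. Two
terms are equal iff their level notations are.

\paragraph{Evaluators.}
The following definition covers both templates of \cite{NG24}. A \emph{system}
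is a finite set $Q$ of evaluator names, some of them declared
\emph{contracting}. Each $q\in Q$ has parameters $\la_q$, $\opone_q$,
$\optwo_q$, $\artwo_q$, and a contracting one also has $\arone_q$. A parameter
is a sequence of names, to be applied one after another. The empty sequence is
$\id$, and we require $\opone_q\neq\id$. The rules are these, with \textsc{con}
available only to contracting names:
{\small\begin{mathpar}
  \inferrule*[left=var]{ }{q(x)=x}
  \and
  \inferrule*[left=abs]{\la_q(B)=B'}{q(\lambda x.B)=\lambda x.B'}
  \and
  \inferrule*[left=con]
    {\opone_q(M)=\lambda x.B \\ \arone_q(N)=N' \\ q([N'/x]B)=R}{q(MN)=R}
  \and
  \inferrule*[left=neu]
    {\opone_q(M)=M'\not\equiv\lambda x.B \\ \optwo_q(M')=M'' \\ \artwo_q(N)=N'}
    {q(MN)=M''N'}
\end{mathpar}}%
An \emph{evaluator} is a sequence of names of a system. It \emph{converges} on
$M$ when there is a finite derivation. The number of \emph{steps} is the number
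of instances of \textsc{con}.

We also read the rules as a procedure that rewrites a term in place. A
\emph{call} $(q,u)$ evaluates the subterm at $u$ by running the premises from
left to right. A non-contracting name fails if it finds that the operator is an
abstraction.

\begin{defi}
  A term $R$ is \emph{$q$-final} if $q$ converges on $R$ in zero steps. A
  system, and each of its evaluators, is \emph{idempotent} if for every
  contracting name $q$ all results of $q$ are $q$-final.
\end{defi}

The evaluators of \cite{NG24} are of three sorts.
\begin{itemize}
\item A \emph{uniform} evaluator $\su$ has $\opone=\su$ and $\optwo=\id$. Each
  of $\la$, $\arone$, $\artwo$ is $\su$ or $\id$. Applicative order $\ao$ is
  the one that calls itself in all three.
\item A \emph{hybrid} evaluator $\hy$ over a uniform $\su$ has $\opone=\su$ and
  $\optwo=\hy$. Each of $\la$, $\arone$, $\artwo$ is $\id$, $\su$ or $\hy$, and
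  is $\id$ only if the same parameter of $\su$ is.
\item An \emph{eval-readback} evaluator is a uniform $\ev$ followed by a
  non-contracting $\rb$ with $\opone=\rb$ and $\optwo=\id$. Each of $\la$,
  $\artwo$ is $\id$, $\ev$, $\ev$ followed by $\rb$, or $\rb$. The last choice
  is allowed only where $\ev$ calls itself.
\end{itemize}

\begin{prop}\label{prop:idem}
  Evaluators of these three sorts are idempotent.
\end{prop}
\begin{proof}
  For $\su$ we use induction on derivations. The case \textsc{var} is trivial.
  In \textsc{con} the result is that of the last premise. In \textsc{abs} and
  \textsc{neu} each component that $\su$ evaluates is $\su$-final by induction,
  and the operator in \textsc{neu} is not an abstraction. So the result is
  $\su$-final. This also settles eval-readback evaluators, whose only
  contracting name is uniform.

  For $\hy$ we show by induction that results are both $\su$-final and
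  $\hy$-final. The cases \textsc{var} and \textsc{con} are as before. A body or
  operand delivered by a parameter of $\hy$ is final for that parameter, and is
  $\su$-final unless the parameter is $\id$, in which case $\su$ does not
  evaluate it either. In \textsc{neu} the term $M'$ is $\su$-final and not an
  abstraction. It is thus a variable, or an application whose operator is
  $\su$-final and not an abstraction. So the derivation of $\hy(M')=M''$ ends
  in \textsc{var} or \textsc{neu}, and $M''$ is not an abstraction. By
  induction $M''$ is final for both names, and so is $M''N'$.
\end{proof}

The rule for $\rb$ in \cite{NG24} has no side condition on the operator. This
makes no difference. The restrictions above ensure that $\rb$ is called only on
$\ev$-final terms, which are not redexes, and $\rb$ preserves the kind of the
root.

\section{Why sharing subterms is not enough}
\label{sec:explosion}
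Two examples show what a representation has to accommodate. In both, $f$ is a
free variable.

\begin{exa}\label{exa:tall}
  Let $D=\lambda g.\lambda x.g\,(g\,x)$, $M_0=\lambda x.f\,x\,x$ and
  $M_{n+1}=D\,M_n$. Applicative order evaluates $M_n$ in $3n$ steps to
  $\lambda x.t_n$, where $t_0=f\,x\,x$ and $t_{n+1}=[t_n/x]t_n$. The result has
  $2^{2^n}$ occurrences of $x$ and height at least $2^n$. Every acyclic graph
  that unfolds to it has at least $2^n$ nodes. The evaluators $\mathsf{ha}$,
  $\mathsf{ho}$, $\mathsf{so}$ and $\mathsf{bs}$ of \cite{NG24} contract the
  same redexes on this input.
\end{exa}

\begin{exa}\label{exa:wide}
  Let $W=\lambda g.\lambda h.g\,(\lambda u.g\,(\lambda v.h\,(f\,u\,v)))$,
  $N_0=\lambda h.\lambda x.h\,x$ and $N_{n+1}=W\,N_n$. Applicative order
  evaluates $N_n$ in $5n$ steps to a term $\lambda h.\lambda x_1\ldots\lambda
  x_{2^n}.h\,r$ in which every $x_i$ occurs in $r$. A representation therefore
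  cannot afford a name for each variable in scope.
\end{exa}

The first example is an instance of a general fact. A \emph{tree grammar} with
parameters $\bar y=y_1,\dots,y_k$, where $k\ge2$, is a list of rules for
$B_1(\bar y),\dots,B_m(\bar y)$. The right-hand side of $B_j(\bar y)$ is a
parameter, a free variable, the application $y_1\,y_2$, or a composition
\[
  B_{j_0}(B_{j_1}(\bar y),\dots,B_{j_k}(\bar y))
  \qquad\text{with } j_0,\dots,j_k<j .
\]
Each $B_j$ derives an abstraction-free term $t_j$. Every straight-line
context-free tree grammar \cite{Loh15}, linear or not, can be put in this form
in polynomial time. We write function symbols as applied variables, pad the
parameter lists, and name every subterm of a right-hand side.

\begin{prop}\label{prop:grammar}
  From a tree grammar one can compute in polynomial time a term $K$ that $\ao$
  evaluates to $\lambda\bar y.t_m$ in $O(m^2+mk^2)$ steps.
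\end{prop}
\begin{proof}
  Let $V_j=\lambda\bar y.t_j$. We build terms $K_j$ that evaluate to $\lambda
  h.h\,V_1\cdots V_j$, starting with $K_0=\lambda h.h$. Write $\bar v$ for
  $v_1\cdots v_{j-1}$. If rule $j$ is not a composition then $V_j$ is small,
  and $K_j=K_{j-1}\,(\lambda\bar v.\lambda h.h\,\bar v\,V_j)$ takes $j$ more
  steps than $K_{j-1}$. For a composition let
  \begin{align*}
    K_j&=K_{j-1}\,\bigl(\lambda\bar v.\lambda g.\lambda h.
      h\,\bar v\,(g\,v_{j_1}\cdots v_{j_k}\,v_{j_0})\bigr)\,G,\\
    G&=\lambda e_1\ldots\lambda e_k.\lambda b.\lambda\bar y.
      b\,(e_1\,\bar y)\cdots(e_k\,\bar y).
  \end{align*}
  After $K_{j-1}$ is evaluated, $j$ steps bind the variables $\bar v$. These
  occur only as operands, so they create no redex in the body. One step binds
  $g$. Then each of $e_1,\dots,e_k,b$ in turn is bound in one step, and its
  only occurrence consumes $k$ abstraction-free operands in $k$ steps. This
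  yields $V_j$. Finally let $K=K_m\,(\lambda v_1\ldots\lambda v_m.v_m)$.
\end{proof}

\section{Programs as a representation of terms}
\label{sec:programs}
Proposition~\ref{prop:grammar} calls for definitions with term parameters that
may be copied. Example~\ref{exa:wide} calls for arithmetic on levels, so that
one level parameter gives access to a whole run of binders.

\begin{defi}
  Let $a$ range over level variables, $j$ over natural numbers in binary, $y$
  over term parameters, and $x$ over free variables. Level expressions and
  expressions are
  \[
    \kappa ::= j \mid a+j, \qquad
    e ::= x \mid \lv{\kappa} \mid \lambda.e \mid e\,e \mid y \mid \nu a.e
      \mid A(\bar\kappa;\bar e).
  \]
  A \emph{program} is a list of definitions $A(\bar a;\bar y)=e_A$ and a main
  expression. A definition uses only earlier names. Every level variable and
  term parameter is bound by its definition or by a $\nu$.
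\end{defi}

An environment $\rho$ maps level variables to numbers, and term parameters to
functions from numbers to trees. An expression denotes such a function, whose
argument $l$ is the current level:
\[
\begin{array}{ll}
  \sem{x}_\rho\,l=x, &
  \sem{\lambda.e}_\rho\,l=\lambda.\sem{e}_\rho(l+1),\\[2pt]
  \sem{\lv\kappa}_\rho\,l=\rho(\kappa), &
  \sem{e\,e'}_\rho\,l=(\sem{e}_\rho\,l)\,(\sem{e'}_\rho\,l),\\[2pt]
  \sem{y}_\rho\,l=\rho(y)(l),\qquad\qquad &
  \sem{\nu a.e}_\rho\,l=\sem{e}_{\rho[a\mapsto l]}\,l,\\[2pt]
  \multicolumn{2}{l}{\sem{A(\bar\kappa;\bar e)}_\rho\,l=
    \sem{e_A}_{[\bar a\mapsto\rho(\bar\kappa),\
    \bar y\mapsto\sem{\bar e}_\rho]}\,l.}
\end{array}
\]
Thus $\nu a$ names the current level, which lets a copied argument adapt its
binders to each place where it lands. The \emph{value} of a program is the
denotation of its main expression at level $0$. A \emph{program for $M$} is one
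whose value is $M$ in level notation. We write $|P|$ for the length of $P$.

A compact format must not hide the work of evaluation, as a term used to
represent its own normal form would. The next two propositions show that
programs do not.

\subsection{Inspection}
\begin{prop}\label{prop:access}
  The node at position $w$ of the value of $P$, including its level or name if
  it is a variable, can be computed in time polynomial in $|P|+|w|$. The value
  can be printed in time polynomial in $|P|$ per node.
\end{prop}
\begin{proof}
  Go through the definitions in order. Whenever a body is a term parameter
  under zero or more $\nu$'s, delete the definition and replace each of its
  calls by the corresponding argument. Let $m$ definitions remain.

  A \emph{configuration} consists of a subexpression, the current level, and a
  stack of frames. A frame records a call site and the values of the level
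  variables. A call pushes a frame, a $\nu$ extends the top frame, and a term
  parameter pops a frame and continues with the argument at the call site. The
  stack has at most $m+1$ frames. After a push no parameter is met before a
  node is produced, so the next node is reached in polynomially many moves. By
  induction on the definitions the value has height at most $|P|^{m+1}$. Hence
  all numbers, and all configurations, have polynomial length. It remains to
  follow $w$, or to traverse the tree.
\end{proof}

\subsection{Comparison}
We use a known fact about sparse polynomials \cite{AJMR19}, and recall its
short proof.

\begin{lem}\label{lem:sparse}
  Let $h\ne0$ be a polynomial in non-commuting variables $X_0,X_1,X_2$ over a
  commutative ring, with at most $2^k$ words in its support. Then $h$ does not
  vanish on $(k+1)\times(k+1)$ matrices of commuting indeterminates.
\end{lem}
\begin{proof}
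  Take the words of the support that have some one length. While several
  remain, choose a place where they disagree and keep those with the least
  frequent letter found there. After $j\le k$ choices one word $w$ remains.
  Substitute for $X_d$ the $(j+1)\times(j+1)$ matrix with diagonal
  $\theta_0,\dots,\theta_j$, superdiagonal $\eta_{d,1},\dots,\eta_{d,j}$, and
  zeros elsewhere. The top right entry of a word is a sum of one monomial for
  each set of $j$ places. The monomial determines the length of the word, the
  places, and the letters in them. The one for $w$ and the chosen places thus
  comes from no other word, and does not cancel. Pad with zeros if $j<k$.
\end{proof}

We also refer to the following weak form of a conjecture of Bogdanov and Wee
\cite{BW05}.
\begin{quote}
  (BW)\quad For some constant $c$, no non-zero non-commutative polynomial over
  $\mathbb Q$ computed by an algebraic branching program of size $s$ vanishes
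  on all matrices of dimension $\lceil 2+\log s\rceil^{c}$.
\end{quote}

\begin{prop}\label{prop:equal}
  Let $P,P'$ have values $T,T'$. Whether $T=T'$ can be decided with one-sided
  error in randomised time polynomial in $|P|+|P'|+\log\min(|T|,|T'|)$. Under
  \textup{(BW)} the last summand can be omitted.
\end{prop}
\begin{proof}
  Let $H(T)=\sum_w\chi_w X_w$, where $w$ ranges over the leaves of $T$ and
  $X_w$ is the product of $X_0,X_1,X_2$ that spells $w$. The coefficient
  $\chi_w$ is $\zeta^j$ for a leaf labelled with level $j$ and $\xi_x$ for a
  free variable $x$, where $\zeta$ and the $\xi_x$ are commuting
  indeterminates. Clearly $H(T)$ determines $T$.

  Suppose that $H(\rho(y)(l))=U_y+\zeta^lV_y$ for all $y$ and $l$. We claim
  that
  \[
    H(\sem{e}_\rho\,l)=
    \Bigl(C+\sum_a\zeta^{\rho(a)}C_a+\sum_yD_yU_y\Bigr)
    +\zeta^l\Bigl(C'+\sum_yD'_yV_y\Bigr)
  \]
  with coefficients $C,C_a,D_y,C',D'_y$ that depend only on $e$. This is
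  immediate for leaves and parameters. An application adds the coefficients of
  its children, multiplied on the left by $X_1$ and $X_2$. An abstraction
  multiplies all coefficients on the left by $X_0$, and $C'$ and the $D'_y$
  also by $\zeta$. A binder $\nu a$ moves $C_a$ into $C'$. A call substitutes
  the two brackets of each argument for the $U_y$ and $V_y$ of the definition,
  and the level arguments for its level parameters. Powers of $\zeta$ are
  obtained by repeated squaring. We thus get a circuit of polynomial size for
  $H(T)-H(T')$.

  With all indeterminates set to $1$, the subtraction-free circuits for $H(T)$
  and $H(T')$ count leaves. Evaluate them with all values capped at $2^k$, for
  $k=1,2,4,\dots$, until one count is below the cap. If the counts differ then
  $T\ne T'$. Otherwise $H(T)-H(T')$ has at most $2^{k+1}$ words. By
  Lemma~\ref{lem:sparse} it suffices to test it on generic matrices of
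  dimension $k+2$. The entries are computed by commutative circuits over
  $\mathbb Z$ of polynomial size, and identity testing for such circuits is in
  coRP \cite{IM83}.

  For the last assertion, the configurations of Proposition~\ref{prop:access}
  that produce nodes form an acyclic graph of singly exponential size, which
  unfolds to the value. Give $\zeta$ and the $\xi_x$ rational values that keep
  a non-zero difference non-zero. The two graphs then yield a branching program
  of singly exponential size for it, and by (BW) polynomial dimension suffices.
\end{proof}

\section{Contraction on marked terms}
\label{sec:marked}
We keep a few positions of a term explicit and store the regions between them
as definitions. A definition is never opened. This section shows that a
contraction can be carried out provided the right positions were kept explicit.
Section~\ref{sec:search} shows how to choose them.

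\subsection{Markings and blocks}
\begin{defi}
  A \emph{marking} of $M$ is a set $S$ of positions in which every variable
  occurrence has a binder that is also in $S$. The \emph{ports} are the root
  and the children of marked positions. The \emph{owner} of a position is the
  longest port that is a prefix of it. The \emph{block} at a port $u$ is the
  tree of positions owned by $u$.
\end{defi}

The marked positions in a block are leaves of it, which we call \emph{holes}.
If $u$ is itself marked then its block is a single hole. The other leaves are
unmarked variable occurrences. Such an occurrence is \emph{live} if its binder
is marked, \emph{inert} if its binder is unmarked, and otherwise free.

The \emph{skeleton} of $(M,S)$ lists the holes of each block, and the kind,
level and binder (if any) of each marked position. It determines the prefix
order on ports and marked positions. These can be exponentially long words and
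are never written out.

\begin{defi}\label{def:describes}
  A definition $A_u$ \emph{describes} the block at $u$ if the following holds.
  It has a level parameter $a_v$ for each port $v\le u$, a term parameter $y_s$
  for each hole $s$, and a term parameter $g_z$ for each marked abstraction
  $z<u$. For any values $\rho$ of these, put
  $\ell_\rho(w)=\rho(a_u)+\ell(w)-\ell(u)$. Then the body of $A_u$ at level
  $\rho(a_u)$ denotes the block in which
  \begin{itemize}
  \item a hole $s$ is replaced by $\rho(y_s)(\ell_\rho(s))$,
  \item a live occurrence $w$ with binder $z$ is replaced by
    $\rho(g_z)(\ell_\rho(w))$, and
  \item an inert occurrence whose binder $z$ has owner $v$ is replaced by
    $\rho(a_v)+\ell(z)-\ell(v)$.
  \end{itemize}
  A \emph{description} of $(M,S)$ consists of the skeleton and a list of
  definitions that includes such an $A_u$ for each port $u$.
\end{defi}

For an explicitly given term we write down the blocks themselves. Conversely,
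a description yields a program for $M$ with main expression $Z(\varepsilon)$,
where
\begin{equation}\label{eq:main}
  Z(u)=A_u\bigl((\ell(v))_v;\ (Z'(s))_s,\ (\lv{\ell(z)})_z\bigr).
\end{equation}
Here $Z'(s)$ is $Z(s1)\,Z(s2)$ for an application, $\lambda.Z(s0)$ for an
abstraction, and $\lv{\ell(z)}$ for a variable with binder $z$.

\subsection{Sources}
Let $M\to M'$ contract the redex $M|_p=(\lambda x.B)N$. The abstraction is at
$p1$, its body at $p10$, and the operand at $p2$. An \emph{$x$-occurrence} is a
variable occurrence with binder $p1$. The images in $M'$ of positions of $M$
are
\[
\begin{array}{lll}
  \pi(w,\bullet) &=w &\text{if $p$ is not a proper prefix of $w$,}\\
  \pi(p10u,\bullet) &=pu,\\
  \pi(p2v,o) &=puv\quad &\text{if $o=p10u$ is an $x$-occurrence.}
\end{array}
\]
For an original $w$ the image has level $\ell(w)$ in the first case,
$\ell(w)-1$ in the second, and $\ell(o)-1+\ell(w)-\ell(p)$ in the third. We
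call the second argument of $\pi$ a \emph{tag}. For a tag $c$ and a position
$v$ let $c|v$ be $c$ if $p2\le v$, and $\bullet$ otherwise.

Every position of $M'$ has exactly one of two forms. Either it is
$\pi(w,\bullet)$ for a unique $w$ that is neither $p$ nor an $x$-occurrence,
and its \emph{source} is $(w)$. Or it is $\pi(w,o)$ for a unique pair, and its
source is $(o,w)$. In both cases it has the kind of $w$. If $w$ is a variable
with binder $z$, then this image $\pi(w,c)$ has binder $\pi(z,c|z)$.

\begin{defi}
  Markings $S$ of $M$ and $S'$ of $M'$ are \emph{compatible} if $p,p1\in S$ and
  every component of the source of every element of $S'$ is in $S$.
\end{defi}

Compatibility has two consequences that we use throughout. An unmarked node has
only unmarked images. And the copy of $N$ that replaces an unmarked
$x$-occurrence contains no marked position. There may be doubly exponentially
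many such copies, but one expression will serve for all of them.

\subsection{The contraction lemma}
\begin{lem}\label{lem:contract}
  Let $S$ and $S'$ be compatible. From a description of $(M,S)$, the position
  $p$, and the sources of the elements of $S'$, one obtains a description of
  $(M',S')$ by appending definitions. The time taken is polynomial in $|S|$ and
  the bit length of the levels, and does not depend on the old definitions.
\end{lem}
\begin{proof}
  The tags we use are $\bullet$, the marked $x$-occurrences, and a new tag $*$
  that stands for an arbitrary unmarked $x$-occurrence. Parameters of the new
  definitions are primed, and $b$ is a further level variable.

  \emph{Construction.} For a port or marked abstraction $v\ne p1$ put
  \[
    L(v,c)=\begin{cases}
      a'_{v'}+\bigl(\ell(\pi(v,c))-\ell(v')\bigr)
        &\text{if $c\ne *$ and $v'$ owns $\pi(v,c)$ in $(M',S')$,}\\
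      b+\bigl(\ell(v)-\ell(p)\bigr) &\text{if $c=*$.}
    \end{cases}
  \]
  Put $L(p1,\bullet)=0$. This value is irrelevant, because the block at $p1$ is
  a single hole. For a port $u\ne p1$ define
  \[
    E(u,c)=A_u\bigl((L(v,c|v))_v;\ (F(s,c))_s,\ (G(z,c|z))_z\bigr),
  \]
  where $F$ and $G$ are given by the first applicable case:
  \begin{align*}
    F(s,c)&=\begin{cases}
      E(p10,\bullet) &\text{if } s=p,\\
      E(p2,s) &\text{if $s$ is an $x$-occurrence},\\
      y'_{\pi(s,c)} &\text{if $c\ne *$ and $\pi(s,c)\in S'$},\\
      E(s1,c)\,E(s2,c) &\text{if $s$ is an application},\\
      \lambda.E(s0,c) &\text{if $s$ is an abstraction},\\
      G(z,c|z) &\text{if $s$ is a variable with binder $z$},
    \end{cases}\\
    G(z,c)&=\begin{cases}
      \nu b.E(p2,*) &\text{if } z=p1,\\
      g'_{\pi(z,c)} &\text{if $c\ne *$ and $\pi(z,c)\in S'$},\\
      \lv{L(z,c)} &\text{otherwise}.
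    \end{cases}
  \end{align*}
  The recursion descends the skeleton, except that it may jump from the body to
  the operand. No jump starts in the operand, so the recursion terminates and
  the binders $\nu b$ are not nested.

  The body of $A'_\varepsilon$ is $E(\varepsilon,\bullet)$. Every other port of
  $(M',S')$ is $s'd$ with $s'\in S'$. By compatibility the source of $s'$ gives
  $s'=\pi(s,c)$ with $s\in S$ and $c$ equal to $\bullet$ or marked. The body of
  $A'_{s'd}$ is $E(sd,c)$.

  \emph{Correctness.} Fix a port $u'$ of $(M',S')$. Expansion of the body of
  $A'_{u'}$ stops at marked images. So for every $E(w,c)$ or $F(w,c)$ met with
  $c\ne *$, the position $\pi(w,c)$ is owned by $u'$. The ports above that
  position are prefixes of $u'$, and the marked abstractions strictly above it
  are proper prefixes of $u'$. An expression with tag $*$ refers, apart from
  $b$, only to ports that are prefixes of $p$ and to abstractions above $p$. It
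  occurs only inside some $E(u,\bullet)$ with $p10\le u$. Hence all parameters
  used are parameters of $A'_{u'}$.

  Fix values $\rho$ for them. Let $R$ be the tree that
  Definition~\ref{def:describes} requires of $A'_{u'}$, and let $R[w']$ be its
  subtree at a position $w'$ owned by $u'$. We prove the following by induction
  on the expansion.
  \begin{enumerate}[label=(\roman*)]
  \item For $c\ne *$, the expression $E(w,c)$ or $F(w,c)$ denotes $R[\pi(w,c)]$
    at level $\ell_\rho(\pi(w,c))$.
  \item Let $o$ be an unmarked $x$-occurrence with $\pi(o,\bullet)$ owned by
    $u'$, and let $b$ have the value $\ell_\rho(\pi(o,\bullet))$. Then $E(w,*)$
    or $F(w,*)$ denotes $R[\pi(w,o)]$ at level $\ell_\rho(\pi(w,o))$.
  \end{enumerate}
  In (ii) we read $\pi(v,*)$ as $\pi(v,o)$. This position is owned by $u'$, and
  its level exceeds that of $\pi(o,\bullet)$ by $\ell(v)-\ell(p)$. Therefore,
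  for every tag,
  \begin{equation}\label{eq:level}
    L(v,c)\ \text{ has the value }\ \rho(a'_{v'})+\ell(\pi(v,c))-\ell(v'),
    \quad\text{where $v'$ owns $\pi(v,c)$.}
  \end{equation}

  Consider $E(u,c)$. By \eqref{eq:level} the argument for $a_u$ equals the
  current level, so Definition~\ref{def:describes} applies to the call of
  $A_u$. The block at $u$ reappears in $M'$ at $\pi(u,c)$ with the same shape,
  and its inner nodes are unmarked there. We check its leaves.
  \begin{itemize}
  \item Free variables are unchanged, and holes are covered by the induction
    hypothesis.
  \item Let an inert occurrence have binder $z$ with owner $v$. The path from
    $v$ to $z$ is unmarked and is copied unchanged, so the images of $v$ and $z$
    have the same owner and their levels differ by $\ell(z)-\ell(v)$. By
    \eqref{eq:level} the leaf receives the number required in $R$.
  \item Let a live occurrence have binder $z\ne p1$. If the image of $z$ is
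    marked, the leaf is still live and $G$ passes the right parameter.
    Otherwise it has become inert, and \eqref{eq:level} gives the required
    number.
  \item At an unmarked $x$-occurrence $o$ the expression $\nu b.E(p2,*)$ is
    evaluated at level $\ell_\rho(\pi(o,\bullet))$, and (ii) applies.
  \end{itemize}
  Now consider $F(s,c)$. The first two cases follow from
  $\pi(p,\bullet)=\pi(p10,\bullet)$ and $\pi(s,\bullet)=\pi(p2,s)$. The third
  is a hole of the new block. The fourth and fifth reproduce a node that has
  become unmarked. The last is argued like a live occurrence with $z\ne p1$.

  \emph{Cost.} The same recursion, started at $E(\varepsilon,\bullet)$ and
  continued through marked images, computes the owners of the images and the
  new skeleton. We test $\pi(s,c)\in S'$ by looking up its source. There are
  $O(|S|^2)$ pairs $(w,c)$ with $c\ne *$, and each is expanded once. An
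  expansion contributes $O(|S|)$ symbols and at most one copy of $E(p2,*)$,
  which has $O(|S|^2)$ symbols. So $O(|S|^4)$ symbols are appended.
\end{proof}

\section{Searching for redexes}
\label{sec:search}
Lemma~\ref{lem:contract} needs a redex to have been marked in all earlier
terms, before anybody knew that it would be contracted. We mark it
retrospectively and recompute the descriptions from the start. The danger is
that a source can have two components. One new mark could then force
exponentially many in the past. We avoid this by only ever marking positions
that are, in a suitable sense, the first of their sort.

\subsection{Walkers}
\begin{defi}
  A \emph{walker} has a finite set $Y$ of states, some of them
  \emph{accepting}, and for each state $r$ a sequence $\delta(r)$ of pairs in
  $\{0,1,2\}\times Y$. The \emph{walk} from $(u,r)$ is the \emph{visit} $(u,r)$
  followed by the walks from $(ud,r')$, for the pairs $(d,r')$ of $\delta(r)$
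  in order, skipping those for which $ud$ is not a position. A \emph{hit} is a
  visit to an abstraction in an accepting state.
\end{defi}

Suppose that accepting states are entered only in direction $1$, and fix a
non-accepting initial state. A hit of the walk from the root is then the
operator of a redex. The \emph{walker strategy} contracts the redex of the
first hit, and stops if there is none. These are the finite-state top-down
strategies of the introduction. With an initial state $r$ and an accepting
state $\hat r$ that has no moves, we obtain for example:
\[
\begin{array}{ll}
  \hline
  \text{Strategy} & \delta(r)\\
  \hline
  \text{Normal order} & (1,\hat r)\,(0,r)\,(1,r)\,(2,r)\\
  \text{Applicative order} & (0,r)\,(1,r)\,(2,r)\,(1,\hat r)\\
  \text{Rightmost-innermost reduction} & (0,r)\,(2,r)\,(1,r)\,(1,\hat r)\\
  \text{Head spine} & (0,r)\,(1,r)\,(1,\hat r)\\
  \hline
\end{array}
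\]

\subsection{Tables}
Fix a walker. In a marked term, a \emph{truncated} walk is one that does not
proceed below marked positions. The \emph{key} of a visit $(w,r)$ is
\begin{itemize}
\item $(\mathrm{mark},w,r)$ if $w$ is marked,
\item $(\mathrm{live},z,r)$ if $w$ is a live occurrence with binder $z$, and
\item $(\mathrm{hit},r)$ if the visit is a hit and $w$ is unmarked.
\end{itemize}
Other visits have no key. The \emph{table} of a truncated walk lists, in order,
the first visit with each key. The \emph{tables of $(M,S)$} are those of the
truncated walks from $(u,r)$ for all ports $u$ and states $r$. An \emph{entry}
is a position that occurs in one of them. For an explicitly given term the
tables are computed bottom-up.

\begin{lem}\label{lem:tables}
  In the situation of Lemma~\ref{lem:contract}, the tables of $(M',S')$, with
  entries given by their sources, can be computed from those of $(M,S)$ in
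  polynomial time. Every component of the source of an entry of $(M',S')$ is
  marked or is an entry of $(M,S)$.
\end{lem}
\begin{proof}
  We follow the recursion for $E$ and $F$. For a port $u$ and a marked position
  $s$, let $\mathcal E(u,c,r)$ and $\mathcal F(s,c,r)$ be the tables of the
  truncated walks of $(M',S')$ from $(\pi(u,c),r)$ and $(\pi(s,c),r)$. For
  $c=*$ we mean the walk in the copy of $N$ at an unmarked $x$-occurrence $o$.
  That copy has no marks, and its variables bound outside it have binders that
  do not depend on $o$. So the keys do not depend on $o$, and we record only
  the second component of each source.

  The table $\mathcal F(s,c,r)$ is $\mathcal E(p10,\bullet,r)$ if $s=p$. It is
  $\mathcal E(p2,s,r)$ if $s$ is an $x$-occurrence. Otherwise, if the image of
  $s$ is marked, it is the single visit to that image. In the remaining case we
  take that visit if it has a key, append the tables $\mathcal E(sd,c,r')$
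  prescribed by $\delta(r)$, and delete repeated keys.

  The walk that defines $\mathcal E(u,c,r)$ arises from the truncated walk of
  $(M,S)$ from $(u,r)$ by replacing each visit with a sequence of visits. A
  visit to a hole becomes the truncated walk from its image. A visit to an
  unmarked $x$-occurrence becomes a walk in a copy of $N$. Any other visit
  becomes the visit to its image. Visits without a key become visits without a
  key, and visits with equal keys become sequences with equal keys. Hence only
  the first visit with each key can contribute to the new table.

  So we go through the old table. We replace a visit $(s,r')$ to a hole by
  $\mathcal F(s,c,r')$. We replace a visit $(o,r')$ to an unmarked
  $x$-occurrence by $\mathcal E(p2,*,r')$, pairing its positions with $o$. We
  replace any other visit by its image if that has a key, and drop it
  otherwise. Finally we delete repeated keys. With memoisation this takes
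  polynomial time, and every component of a source that we produce is a marked
  position or an old entry.
\end{proof}

\subsection{Histories}
A \emph{history} is a reduction $M_0\to\dots\to M_k$ with markings
$S_0,\dots,S_k$ in which consecutive markings are compatible. We store $M_0$,
the markings, and the positions of the contracted redexes. A position of $M_0$
is stored as a word. A position of $M_{i+1}$ is stored as its source, that is,
as one or two pointers. Equal records are shared, so equality of positions is
equality of pointers.

A contraction at most doubles the height of a term, so levels have
$O(k+\log|M_0|)$ bits. By Lemmas~\ref{lem:contract} and~\ref{lem:tables} we can
compute descriptions and tables of all the $(M_i,S_i)$, in this order, in time
polynomial in $|M_0|+k+\sum_i|S_i|$. The initial history has $k=0$ and
$S_0=\emptyset$. There are two operations.
\begin{description}
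\item[$\find(u,r)$] takes a port $u$ of $(M_k,S_k)$. It returns the first hit
  of the walk in $M_k$ from $(u,r)$, or reports that there is none. It marks
  the position of the hit, and its parent and grandparent where they exist. It
  enlarges the earlier markings as compatibility requires.
\item[$\contract(p)$] takes a redex with $p,p1\in S_k$ and appends the reduct
  $M_{k+1}$. The marking $S_{k+1}$ consists of the non-variable positions
  $w\in S_k$ with $p\not\le w$.
\end{description}

\begin{prop}\label{prop:history}
  Any $t$ operations, starting from the initial history of $M$, can be executed
  in time polynomial in $|M|+t$. Programs for all terms of the resulting
  history can be computed within the same bound.
\end{prop}
\begin{proof}
  The operation $\contract$ only copies marks. For $\find$ we recompute all
  skeletons and tables, and proceed in three stages.

  \emph{Locating the hit.} Scan the table for $(u,r)$, and stop at the first
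  hit. At a visit $(s,r')$ to a marked position that is not a hit, search
  recursively from the children of $s$ as $\delta(r')$ prescribes. Visits
  omitted from a table cannot lead to the first hit, since they either have no
  key or repeat an earlier one. Memoisation over ports and states makes the
  search polynomial. The position found is marked or is an entry of
  $(M_k,S_k)$.

  \emph{Marking it.} Add the position to $S_k$, the components of its source to
  $S_{k-1}$, the components of their sources to $S_{k-2}$, and so on. By
  compatibility and Lemma~\ref{lem:tables}, every position so added to $S_i$ is
  an entry of the old $(M_i,S_i)$. At most one of them is not a variable,
  because a source consists of a position of the same kind and possibly a
  variable occurrence.

  The enlarged sets are markings, by downward induction on $i$. A variable
  added as the first component of a pair is bound by the contracted
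  abstraction, which is marked. A variable added as the last component of the
  source of $w'$ is bound by the last component of the source of the binder of
  $w'$, which is marked too.

  \emph{Marking a parent.} Write $w^-$ for the parent of $w$. Let
  $w'\ne\varepsilon$ be marked in $M_{i+1}$, and let $p$ be the redex contracted
  in $M_i$. The source of the parent of $w'$ is
  \[
  \begin{array}{ll}
    (p^-) &\text{if } w'=p,\\
    (w^-) &\text{if $w'\ne p$ has source $(w)$},\\
    (o^-) &\text{if $w'\ne p$ has source $(o,p2)$},\\
    (o,w^-)\quad &\text{if $w'$ has source $(o,w)$ with $w\ne p2$}.
  \end{array}
  \]
  Each case asks for the parent of one marked position of $M_i$, and the $o$ of
  the last case is already marked. So marking a parent adds at most one
  position to each $S_i$, and that position is not a variable.

  \emph{Size of the markings.} A $\find$ adds at most three non-variable
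  positions to each $S_i$, and a new marking is a subset of the previous one.
  So no marking has more than $3t$ non-variable positions. Hence there are at
  most $6t+1$ ports and at most $3t\,|Y|$ live keys. Neither number depends on
  how many variables are marked. A newly marked variable is an entry with a
  live key, so a $\find$ adds at most $3t(6t+1)|Y|^2$ variables to each $S_i$.
  Therefore $|S_i|=O(t^3|Y|^2)$ throughout, and every operation takes
  polynomial time. The programs are given by Lemma~\ref{lem:contract} and
  \eqref{eq:main}.
\end{proof}

\section{Polynomial-time execution}
\label{sec:main}

\subsection{Statement of the results}
\begin{thm}\label{thm:main}
  For every idempotent evaluator there is a deterministic algorithm that, given
  a term $M$ and a number $n$, runs in time polynomial in $|M|+n$ and decides
  whether the evaluator converges on $M$ in at most $n$ steps. If so, it
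  outputs the number of steps and a program for every term of the evaluation
  sequence, including the result. This applies in particular to all the
  uniform, hybrid and eval-readback evaluators of \textup{\cite{NG24}}.
\end{thm}

\begin{thm}\label{thm:walker}
  For every walker strategy there is a deterministic algorithm that, given $M$
  and $n$, runs in time polynomial in $|M|+n$ and outputs programs for the
  first $n$ reducts of $M$, or for all of them if there are fewer. This applies
  in particular to applicative order.
\end{thm}

The bound $n$ need not be known in advance, since we can try $n=1,2,4,\dots$ in
turn.

\begin{cor}\label{cor:conv}
  Fix an idempotent evaluator that delivers normal forms. Suppose that it
  evaluates $M$ and $M'$ to $R$ and $R'$ in $n$ steps altogether. Then
  $M=_\beta M'$ can be decided with one-sided error in randomised time
  polynomial in
  \[
    |M|+|M'|+n+\log\min(|R|,|R'|).
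  \]
  Under \textup{(BW)} the last summand can be omitted. Omitting it for $\ao$
  would give a randomised polynomial-time test for equality of non-linear
  straight-line tree grammars.
\end{cor}
\begin{proof}
  By confluence $M=_\beta M'$ iff $R=R'$. Apply Theorem~\ref{thm:main} and
  Proposition~\ref{prop:equal}. The last assertion follows from
  Proposition~\ref{prop:grammar}, after padding the two grammars to the same
  number of parameters.
\end{proof}

\subsection{Proof by restarting}
Theorem~\ref{thm:walker} follows from Proposition~\ref{prop:history} by
alternating $\find$ at the root with $\contract$.

An evaluator differs from a walker strategy in two ways. It chooses between
\textsc{con} and \textsc{neu} by inspecting the operator, and it has a stack of
pending calls that can be exponentially deep. We keep only the calls at
redexes. Idempotence lets us recover the others by starting again.

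Say that a call $(q,u)$ \emph{meets a redex} if the subterm at $u$ is a redex
when the call is issued. Given a system $Q$, take the walker with states $q$
and $\hat q$ for $q\in Q$. The states $\hat q$ are accepting and have no moves,
and
\[
  \delta(q)=(0,\la_q)\;(1,\hat q)\;(1,\opone_q)\;(1,\optwo_q)\;(2,\artwo_q),
\]
where $(d,q_1\cdots q_j)$ abbreviates $(d,q_1)\cdots(d,q_j)$.

\begin{lem}\label{lem:restart}
  Consider a call $(q,u)$ of an idempotent system on a term $T$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If the walk from $(u,q)$ has no hit, the call converges in zero steps.
    If its first hit is $(z1,\hat r)$, then $(r,z)$ is the first call that
    meets a redex.
  \item In the latter case, $(q,u)$ converges on $T$ iff $(r,z)$ converges on
    $T$, leaving a term $T'$, and $(q,u)$ converges on $T'$. The contractions of
    $(q,u)$ on $T$ are then those of $(r,z)$ on $T$ followed by those of
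    $(q,u)$ on $T'$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Until some call meets a redex the term is unchanged, and every call on an
  application uses \textsc{neu}. So the calls are exactly the visits in states
  of $Q$. A call $(r,z)$ meets a redex iff the next visit is the hit
  $(z1,\hat r)$.

  (b) If $(r,z)$ does not converge then neither does $(q,u)$. Suppose that it
  does. Abstractions evaluate to abstractions, so the call uses \textsc{con}.
  Hence $r$ is contracting and $T'|_z$ is $r$-final. No earlier call was issued
  at $z$, for it would have met a redex, and so none was issued below $z$. Nor
  has a call at the parent of $z$ inspected $T|_z$. The only child that a call
  inspects is the operator, and since $\opone\ne\id$ it does so after a call on
  that child.

  So on $T'$ the call $(q,u)$ issues the same calls up to and including
  $(r,z)$, with no contraction. That call now returns after zero steps. On
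  return from $(r,z)$ the executions on $T$ and on $T'$ have the same term and
  the same stack, and they continue identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The procedure $\run(q,u)$, for a port $u$, repeats the following steps. On a
  sequence of names, $\run$ takes the names in turn.
  \begin{enumerate}
  \item Execute $\find(u,q)$. Return if there is no hit. Otherwise let the hit
    be $(z1,\hat r)$.
  \item If $r$ is not contracting, or if more than $n$ hits have been found
    overall, stop and answer that the evaluator does not converge in $n$ steps.
  \item Execute $\run(\opone_r,z1)$, $\run(\arone_r,z2)$, $\contract(z)$ and
    $\run(r,z)$.
  \end{enumerate}
  We call $\run$ with the given evaluator at the root of the initial history.

  The operations are legal. While $\run(q,u)$ is active all contractions are at
  extensions of $u$, so the parent of $u$, if any, stays marked and $u$ stays a
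  port. Step~1 marks $z1$, $z$ and the parent of $z$, if any, so $z$, $z1$ and
  $z2$ are ports. As $z1$ is an abstraction, the first two calls of step~3
  contract only at proper extensions of $z1$ and at extensions of $z2$. So $z$
  and $z1$ are still marked when $z$ is contracted, and $z$ is still a port
  afterwards.

  Step~3 is rule \textsc{con} for the call $(r,z)$. Suppose that $\run(q,u)$
  returns. By Lemma~\ref{lem:restart} and induction on its execution, the call
  $(q,u)$ converges with the same contractions, one for each hit. Conversely,
  suppose that $(q,u)$ converges in $m$ steps. We show by induction on $m$ that
  $\run(q,u)$, with the limit on hits removed, returns after exactly $m$ hits.
  If there is no hit then $m=0$. Otherwise $r$ is contracting, and by
  Lemma~\ref{lem:restart} the three premises of \textsc{con} and the restarted
  call take $m-1$ steps together. The induction hypothesis applies to each.

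  So the algorithm answers correctly. Each hit gives rise to a bounded number
  of calls of $\run$, and each call makes at most one unsuccessful $\find$.
  There are thus $O(n+1)$ operations, and Proposition~\ref{prop:history} bounds
  the time and supplies the programs. The last sentence of the theorem is
  Proposition~\ref{prop:idem}.
\end{proof}

\section{An evaluator whose prefixes are intractable}
\label{sec:hard}
The algorithm of Theorem~\ref{thm:main} gives up after entering more than $n$
instances of \textsc{con}, even if it has performed few of their contractions.
So it need not deliver the first $n$ steps of a longer evaluation. In general
no polynomial-time algorithm can report them, unless
$\mathrm{P}=\mathrm{PSPACE}$.

Let permutations of $\{1,\dots,5\}$ act on the right. Put
$\gamma_0=(1\,2\,3\,4\,5)$, $\sigma=(1\,2)$ and $\tau=\gamma_0\sigma$. Add to
$\ao$ five contracting names $q_1,\dots,q_5$, where $q_i$ has
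\[
  \opone=\ao,\qquad \optwo=\id,\qquad \arone=q_{i\tau},\qquad
  \artwo=q_{i\sigma},\qquad
  \la=\begin{cases}\ao&\text{if } i=1,\\ \id&\text{otherwise.}\end{cases}
\]
The system is idempotent, by the induction used for uniform evaluators in
Proposition~\ref{prop:idem}.

\begin{thm}\label{thm:hard}
  Given $M$ and $n$ in unary, it is PSPACE-hard to decide whether $q_1$
  performs an $n$th contraction on $M$ whose operand is a variable.
\end{thm}
\begin{proof}
  Let $\Phi$ be a closed formula built from variables $b_1,\dots,b_m$ with
  $\neg$, $\wedge$ and $\forall$. Let the letters $\mathsf s$ and $\mathsf t$
  stand for false and true, and give them the values $\sigma$ and $\tau$. These
  generate the symmetric group, so each permutation $\alpha$ is the value of a
  fixed word $[\alpha]$.

  Following Barrington \cite{Bar89}, we define a word $w(\psi,\gamma)$ over
  $\{\mathsf s,\mathsf t,b_1,\dots,b_m\}$ for each subformula $\psi$ and each
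  $5$-cycle $\gamma$. Under any assignment its value is $\gamma$ if $\psi$ is
  true, and the identity otherwise. Choose $\eta$ with
  $\gamma=\eta^{-1}\gamma_0\eta$. Choose also $5$-cycles $\alpha,\beta$ with
  $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$, which exist by \cite{Bar89} and
  conjugation. Put
  \begin{align*}
    w(b_i,\gamma)&=[\eta^{-1}]\;b_i\,\mathsf s\;[\eta],\\
    w(\neg\psi,\gamma)&=w(\psi,\gamma^{-1})\;[\gamma],\\
    w(\psi\wedge\psi',\gamma)&=w(\psi,\alpha)\;w(\psi',\beta)\;
      w(\psi,\alpha^{-1})\;w(\psi',\beta^{-1}).
  \end{align*}
  For $\forall b_i.\psi$ use the last clause with $\psi'=\psi$, substituting
  $\mathsf s$ for $b_i$ in the first and third factors and $\mathsf t$ in the
  other two. The claim about values follows by induction from
  $\tau\sigma=\gamma_0$ and $\sigma^2=1$.

  For a word $w=d_1\cdots d_N$ let $w\{y\}$ be the term
  $d_1(d_2(\cdots(d_N\,y)))$, with the letters read as variables. The clauses
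  above form a straight-line tree grammar of polynomial size for $w\{y\}$,
  where $w=w(\Phi,\gamma_0)$ is a non-empty word over $\{\mathsf s,\mathsf t\}$.
  Take the term $K$ of Proposition~\ref{prop:grammar} and apply it to one copy
  of $J=\lambda z.\mathsf t\,z$ for each parameter. Only the parameter $y$
  occurs in $w\{y\}$, and only as an operand. So $\ao$ evaluates the resulting
  term $K'$ to $w\{J\}$ in a polynomial number $n_0$ of steps, which
  Theorem~\ref{thm:main} computes. Let $\mathbf I=\lambda x.x$,
  $M=(\lambda\mathsf t.K')\,\mathbf I$ and $n=n_0+2$.

  On $M$ the evaluator $q_1$ spends $n_0$ steps on the operator and one on
  substituting $\mathbf I$ for $\mathsf t$. It then descends through the
  operands of the resulting chain without contracting. At a letter $\mathsf s$
  rule \textsc{neu} takes $q_i$ to $q_{i\sigma}$. At a former letter
  $\mathsf t$ rule \textsc{con} takes $q_i$ to $q_{i\tau}$. If $\Phi$ is false,
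  the descent reaches $\lambda z.\mathbf I\,z$ with $q_1$, and the $n$th
  contracted redex is $\mathbf I\,z$. If $\Phi$ is true, it arrives with $q_2$,
  which leaves the abstraction alone. The $n$th contraction, if any, is then at
  the last $\mathbf I$ of the chain, whose operand contains
  $\lambda z.\mathbf I\,z$. So the answer is positive iff $\Phi$ is false.
\end{proof}

For a walker strategy the same question is in P. Just before a redex $p$ is
contracted, the kind of its operand can be read from the expression $Z(p2)$ of
\eqref{eq:main} by Proposition~\ref{prop:access}.

\section{Summary and conclusions}
For every evaluator in the catalogue of \cite{NG24}, the number of beta-steps
of a convergent evaluation bounds the running time up to a polynomial. This
holds whether the evaluator is strict or not, uniform or hybrid, balanced or
not, and in either definitional style. In particular the subterm property is
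not necessary for a polynomial implementation. An evaluator may normalise a
function and then copy it, provided that the implementation shares contexts as
well as subterms.

The proof rests on one observation. However many occurrences a variable has, a
finite-state search can reach only a few of them first, and their number
depends on the marked abstractions and applications alone. A redex found by
such a search therefore has a small past, even when its position is
exponentially long.

\section{Related work}
\paragraph{Cost models.}
Polynomial implementations with shared subterms are given in
\cite{BG95,DLM08,ADL12,ADL16,ACS21,BCD21}, and for full-reducing call-by-need
in \cite{BCD26}. For the strategies they treat, their bounds are far better
than ours, and their results can be compared in linear time \cite{CAS19}.
Example~\ref{exa:tall} shows that their output format cannot serve for
applicative order. Our theorems count sequential steps. L\'evy's parallel steps
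admit no elementary implementation \cite{AM01}.

Sources refine the origins of \cite{BKV00}. The idea of counting backwards from
what a reduction will consume is taken from Asperti and L\'evy \cite{AL13}, who
use it to bound the length of standard reductions. They keep the part of a term
that is needed. We keep the whole term, and make explicit only the nodes that
will be touched.

\paragraph{Compression.}
Programs without levels are straight-line context-free tree grammars
\cite{BLM08,Loh15}, and Example~\ref{exa:tall} encodes the standard example of
doubly exponential compression by such grammars \cite{LMP15}. Higher-order
programs are used as compressed data in \cite{KMS12}. Equality is in P for
linear grammars and in PSPACE for non-linear ones \cite{BLM08,Loh15}. The use
of matrices for non-commutative identity testing is from \cite{BW05}, and
Lemma~\ref{lem:sparse} is due to Arvind, Joglekar, Mukhopadhyay and Raja
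\cite{AJMR19}. Theorem~\ref{thm:hard} uses Barrington's commutators
\cite{Bar89}, which Cai and Furst \cite{CF91} applied to PSPACE.

\section{Future work}
The main question we leave open is whether the logarithm in
Corollary~\ref{cor:conv} can be removed unconditionally. For applicative order
this would also settle the corresponding question for non-linear tree grammars.
A second question is practical. Our algorithm recomputes its past at every step
and its polynomial has a high degree, so an incremental abstract machine is
desirable. A third is to characterise the evaluators whose prefixes can be
followed in polynomial time, which by Theorems~\ref{thm:walker}
and~\ref{thm:hard} include those that define walker strategies but, unless
$\mathrm{P}=\mathrm{PSPACE}$, not all idempotent ones.

\end{document}
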